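\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\F}{\mathbb F}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Powers of $v_n$ in $\Ext_{A(j)}(\F_2,\F_2)$]{A Correction to Mahowald's Conjecture on the Cohomology of Finite Sub-Hopf Algebras of the Steenrod Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\bigskip

Mahowald's conjecture names powers of $v_n$ that should lift to the cohomology of the subalgebra $A(j)$ of the mod 2 Steenrod algebra. It is the main theorem of a paper of Shick. We cannot give a simpler proof of the full statement, because it is false for every $n\ge3$: for instance, $v_3^{16}$ does not lift to $A(4)$. We give a short proof for $n\le 2$, where it is true, and determine for all $n$ and $j$ exactly which powers lift.

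\section{Introduction and Statement of Results}

Let $A$ be the mod 2 Steenrod algebra, and write $H^*(B)=\Ext_B(\F_2,\F_2)$ for a sub-Hopf algebra $B$. The subalgebra $A(j)$ generated by $Sq^1,\dots,Sq^{2^j}$ contains the exterior algebra $E(j)=E(Q_0,\dots,Q_j)$, and
\[
H^*(E(j))=\F_2[v_0,\dots,v_j],\qquad v_n\in H^{1,2^{n+1}-1}.
\]
We say that $v_n^N$ \emph{lifts to $A(j)$} if it is in the image of the restriction $H^*(A(j))\to H^*(E(j))$. This is the meaning of ``defined and nonzero'' in \cite{Shick}. All powers of $v_0$ lift, since $h_0$ restricts to $v_0$, so we take $n\ge1$.

Mahowald and Shick \cite{MS}, using work of Lin \cite{Lin} and Wilkerson \cite{Wilk}, showed that some power of each $v_n$ lifts to $A(j)$. They also showed that $v_j^{2^{j+1}}$ lifts, and recorded Mahowald's prediction for the other exponents.

\begin{conj}\label{conj}
For $k\ge0$, the class $v_n^{2^{n+1+k}}$ lifts to $A(j)$ whenever $n\le j\le 2n+k$.
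\end{conj}

Singer \cite[Chapter 5]{Singer} noted that the exponent $2^{j+1-n}$ is the one suggested by the conjugation action of $A(j)$ on $H^*(E(j))$. Shick \cite{Shick} published a proof of the conjecture by induction on $n$, using the Davis--Mahowald and May spectral sequences. Conjugation on a second subalgebra, however, imposes a stronger condition than Singer's.

\begin{thm}\label{main}
Let $1\le n\le j$ and $N\ge1$. Then $v_n^N$ lifts to $A(j)$ if and only if $N$ is divisible by $2^{e(n,j)}$, where
\[
e(n,j)=\begin{cases}\max(n+1,\ j+1-n)& \text{if } n=1,2,\\ j+1&\text{if } n\ge3.\end{cases}
\]
If $n\ge 3$ and $2^{j+1}\nmid N$, then even the restriction $H^N(A(j))\to H^N(E(Q_n))$ is zero.
\end{thm}

Thus Conjecture \ref{conj} holds in full for $n\le2$. For every $n\ge3$ and every $k$, it holds when $j\le n+k$ and fails when $n+k<j\le2n+k$. By the last sentence of the theorem, it cannot be rescued by allowing other monomials to be added to $v_n^N$. For $j\ge4$ the correct polynomial subalgebra is
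\[
\F_2[v_0,\ v_1^{2^j},\ v_2^{2^{j-1}},\ v_3^{2^{j+1}},\ v_4^{2^{j+1}},\ \dots,\ v_j^{2^{j+1}}]\subset H^*(A(j)).
\]

The proof needs no spectral sequence calculation and no induction on $n$. Its tools are borrowed. The subalgebra that gives the obstruction, and the conjugation action on its cohomology, appear in Palmieri's work on Quillen stratification \cite[\S2]{Pal}. The lifts of $v_n^{2^{j+1}}$ are a form of the universal classes of Friedlander and Suslin \cite{FS}. We construct them from the resolution of Frobenius twists in \cite{FS}, which goes back to Franjou, Lannes and Schwartz \cite{FLS}; we present it in the manner of Troesch \cite{Tr} and prove what we need. The case $n=1$ rests on the relation $h_0^{2^e}h_{e+1}=0$, familiar from Adams periodicity \cite{Adams}. For $n=1,2$ we propagate a low-dimensional relation by squaring operations, an idea also used in \cite{Shick}.

\section{The Conjugation Action}\label{action}

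Let $\zeta_i$ be the conjugate of Milnor's $\xi_i$. Then $A_*=\F_2[\zeta_1,\zeta_2,\dots]$, with $\Delta\zeta_k=\sum_i\zeta_i\otimes\zeta_{k-i}^{2^i}$, and
\[
A(j)_*=\F_2[\zeta_1,\dots,\zeta_{j+1}]/(\zeta_i^{2^{j+2-i}}).
\]
Let $G$ and $G_j$ be the group schemes represented by $A_*$ and $A(j)_*$. For an ungraded commutative $\F_2$-algebra $R$, the coproduct formula identifies $G(R)$ with the multiplicative group of series
\[
g=1+g_1F+g_2F^2+\cdots,\qquad g_i\in R,\qquad Fr=r^2F \ \text{ for } r\in R.
\]
We also regard $g$ as the upper unitriangular matrix with entries $g_{a,b}=g_{b-a}^{2^a}$ for $0\le a\le b$. This respects products. An element lies in $G_j$ exactly when its columns $b\ge j+2$ are those of the identity. When working with $G_j$, we keep only the rows and columns $0,\dots,j+1$.

The cobar complex of such a group $\Gamma$ is the complex $C^*(\Gamma)$ of group cochains, with $C^s(\Gamma)$ the ring of functions on $\Gamma^s$. So $H^*(G)=H^*(A)$ and $H^*(G_j)=H^*(A(j))$. We write $[z]$ for the 1-cochain given by a function $z$, and denote cup products by juxtaposition.

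We use the following subgroups.
\begin{itemize}
\item $\cE\subset G$ is defined by $g_i^2=0$ for $i\ge1$. Equivalently, $g-1$ is supported in the positions $(0,b)$ with $b\ge1$.
\item $\cE_j=\cE\cap G_j$ is the subgroup corresponding to $E(j)$.
\item $K\subset G_j$ is defined by $g_1=0$ and $g_i^4=0$ for $i\ge2$. Equivalently, $g-1$ is supported in the positions $(0,b)$ with $b\ge2$ and $(1,b)$ with $b\ge3$.
\end{itemize}
Let $(\Gamma,L)$ be one of the pairs $(G,\cE)$, $(G_j,\cE_j)$, $(G_j,K)$. Call a matrix \emph{admissible} if it is supported in the positions listed for $L$. The admissible matrices form a two-sided ideal of square zero in the ring of upper triangular matrices, so $L$ is normal in $\Gamma$.

The coordinate ring of $L$ is a tensor product of Hopf algebras $\F_2[\zeta_i]/(\zeta_i^2)$ and $\F_2[\zeta_i]/(\zeta_i^4)$ with $\zeta_i$ primitive. Hence $H^*(L)$ is polynomial on the classes
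\[
h_{b-a,a}=[\zeta_{b-a}^{2^a}],
\]
one for each admissible position $(a,b)$. For $\cE$ and $\cE_j$ we have $h_{n+1,0}=v_n$. A class in $H^s(L)$ is therefore a homogeneous polynomial $f(Y)$ of degree $s$ in the entries of an admissible matrix $Y$. For $g\in\Gamma(R)$, the conjugation $k\mapsto k^g=g^{-1}kg$ acts on $R\otimes H^*(L)$ by $f(Y)\mapsto f(g^{-1}Yg)$. Indeed, it is a ring map, and the generators are the entries of $k-1$.

The next lemma is the standard fact that inner automorphisms act trivially on group cohomology.

\begin{lem}\label{inv}
Let $\rho$ be a matrix representation of $\Gamma$ that is trivial on $L$. Let $a$ be a row vector of $s$-cochains on $\Gamma$ with $da=a[\rho-1]$. Then $a$ restricts to a vector of cocycles on $L$, whose class $f$ satisfies
\[
f(g^{-1}Yg)=f(Y)\rho(g)
\]
for all $R$, all $g\in\Gamma(R)$ and all admissible $Y$ over $R$. In particular, if $f$ is restricted from $H^*(\Gamma)$, then $f(g^{-1}Yg)=f(Y)$.
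\end{lem}

\begin{proof}
Define a vector of cochains on $L$, with coefficients in $R$, by
\[
b(k_1,\dots,k_{s-1})=\sum_{i=0}^{s-1}a(k_1,\dots,k_i,g,k_{i+1}^g,\dots,k_{s-1}^g).
\]
Evaluate $da=a[\rho-1]$ on $(k_1,\dots,k_i,g,k_{i+1}^g,\dots,k_s^g)$ and sum over $0\le i\le s$. The terms containing $k_ig=gk_i^g$ cancel in pairs, leaving
\[
db(k_1,\dots,k_s)=a(k_1^g,\dots,k_s^g)+a(k_1,\dots,k_s)\rho(g).\qedhere
\]
\end{proof}

\section{Strategy of the Proof}

If $v_n^N$ lifts to $A(j)$, so do its powers, and they lift to $A(i)$ for $n\le i\le j$ by restriction. Theorem \ref{main} therefore asks for a divisibility condition on $N$ and for a lift of $v_n^{2^{e(n,j)}}$. Section \ref{general} supplies both for $n\ge3$, and Section \ref{low} does so for $n=1,2$.

For the divisibility, we restrict a supposed lift to $K$ and evaluate the resulting polynomial along a curve. Put $u(x)=1+xF\in G(\F_2[x])$.

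\begin{lem}\label{curve}
Let $f\in H^*(K)$ be restricted from $H^*(A(j))$. Let $Y$ be an admissible matrix for $K$ over $\F_2$, and put $Y(x)=u(x)^{-1}Yu(x)$. If $p(x)=f(Y(x))\in\F_2[x]$ has degree $D>0$, then $2^{j+1}$ divides $D$.
\end{lem}

\begin{proof}
Over $R=\F_2[x,\epsilon]/(\epsilon^{2^{j+1}})$, consider
\[
g=u(x)^{-1}u(x+\epsilon)=1+u(x)^{-1}\epsilon F=1+\sum_{i\ge0}x^{2^i-1}\epsilon^{2^i}F^{i+1}.
\]
Since $g_i$ is divisible by $\epsilon^{2^{i-1}}$, we have $g\in G_j(R)$. Also $Y(x+\epsilon)=g^{-1}Y(x)g$, so $p(x+\epsilon)=p(x)$ by Lemma \ref{inv}. The terms of total degree $D$ give $(x+\epsilon)^D=x^D$ in $R$. If $2^c$ is the largest power of 2 dividing $D$, then $\binom{D}{2^c}$ is odd. So $\epsilon^{2^c}=0$, which means $c\ge j+1$.
\end{proof}

We apply this to the matrix $Y_m$ whose only nonzero entry is a 1 in position $(1,m)$. It is admissible for $K$ when $3\le m\le j+1$; this is the source of the division between $n\le2$ and $n\ge3$. The matrix $Y_m(x)$ is the product of column 1 of $u(x)^{-1}$ and row $m$ of $u(x)$. For $m\le j$, its nonzero entries are therefore
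\begin{equation}\label{block}
\begin{pmatrix}h_{m,0}&h_{m+1,0}\\ h_{m-1,1}&h_{m,1}\end{pmatrix}
=\begin{pmatrix}x&x^{2^m+1}\\ 1&x^{2^m}\end{pmatrix}.
\end{equation}
For $m=j+1$ only the first column is present.

\section{An Example}

Conjecture \ref{conj} asserts that $v_3^{16}$ lifts as far as $A(6)$. Suppose that it lifts to $A(4)$. The restriction of a lift to $K$ is a form $f$ of degree 16. It contains the monomial $h_{4,0}^{16}$, as one sees by restricting further to $E(Q_3)$. Substitute
\[
h_{2,1}=1,\qquad h_{3,0}=x,\qquad h_{3,1}=x^8,\qquad h_{4,0}=x^9,
\]
and set the other variables to zero. Then $h_{4,0}^{16}$ becomes $x^{144}$, and every other monomial has lower degree in $x$. Lemma \ref{curve} says that 32 divides 144, which is false.

For comparison, Palmieri \cite[\S2]{Pal} lists the $A$-invariant
\[
h_{4,0}^2h_{2,1}^3+h_{2,0}^2h_{2,1}^2h_{4,1}+h_{3,0}^2h_{2,1}h_{3,1}^2+h_{2,0}^2h_{3,1}^3.
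\]
Its value on the same curve is $x^{18}+x^{18}=0$, in agreement with the lemma.

The example also points to a gap in \cite[\S5]{Shick}, although nothing below depends on this remark. That argument starts from the May differential
\[
d_2(b_{n+1,0})=b_{n,1}h_1+b_{n,0}h_{n+1}
\]
and discards the first summand before applying squaring operations. If it is kept, it contributes the term $h_{n,1}^Nh_e$ to the formula for the differential on $h_{n+1,0}^N$, where $N=2^e$. This term is invisible on $E(j)$. On $K$ it appears as the summand $\epsilon^Nh_{n,1}^N$ in the conjugate of $h_{n+1,0}^N$ by $u(\epsilon)$.

\section{Proof of the General Case}\label{general}

Throughout this section $q=2^{j+1}$.

\begin{prop}\label{lower}
Let $3\le n\le j$ and $N\ge1$. If a class in $H^N(A(j))$ has nonzero restriction to $E(Q_n)$, then $q$ divides $N$.
\end{prop}

\begin{proof}
The algebra $E(Q_n)$ corresponds to the subgroup $\{1+rF^{n+1}:r^2=0\}$ of $K$. Restriction to it sends $h_{n+1,0}$ to $v_n$ and the other generators of $H^*(K)$ to zero. So the image $f\in H^N(K)$ of our class contains the monomial $h_{n+1,0}^N$. By \eqref{block}, $f(Y_n(x))$ has degree exactly $(2^n+1)N$. Lemma \ref{curve} gives $q\mid(2^n+1)N$, and hence $q\mid N$.
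\end{proof}

To construct lifts we use the resolution from \cite{FLS,FS,Tr}. For a finite-dimensional $\F_2$-vector space $W$ and $m\ge0$, let
\[
U=\F_2[\sigma_0,\dots,\sigma_{m-1}]/(\sigma_i^2),\qquad S_m=\Sym(W\otimes U).
\]
Multiplication by $1+\lambda\sigma_i$ on $W\otimes U[\lambda]$ induces an $\F_2[\lambda]$-algebra automorphism $\phi_i(\lambda)$ of $S_m[\lambda]$. Let $\partial_i\colon S_m\to S_m$ be its coefficient of $\lambda^{2^i}$. The $\phi_i$ commute, and $\phi_i(\lambda)\phi_i(\lambda')=\phi_i(\lambda+\lambda')$. Thus the $\partial_i$ commute, and $\partial_i^2=0$ because $\binom{2^{i+1}}{2^i}$ is even. So $\partial=\sum\partial_i$ is a differential. It preserves each symmetric power. We write $U'\subset U$ for the subalgebra generated by the $\sigma_i$ with $i\ge1$.

\begin{lem}\label{res}
The map $f\mapsto f^{2^m}$ induces an isomorphism $\Sym(W)\to H(S_m,\partial)$.
\end{lem}

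\begin{proof}
The case $m=0$ is trivial. For $m>0$, let $Z\subset S_m$ consist of the squares of elements of $\Sym(W\otimes U')$. Then $\partial_0$ vanishes on $Z$. For $i\ge1$, the element $\partial_i(f^2)$ is the square of the coefficient of $\lambda^{2^{i-1}}$ in $\phi_i(\lambda)f$. So squaring, with the $\sigma_i$ renumbered, identifies $(S_{m-1},\partial)$ with $(Z,\partial)$. By induction it suffices to show that $S_m/Z$ is acyclic.

The operator $\partial_0$ is a derivation. The complex $(S_m,\partial_0)$ is a tensor product of complexes $\F_2[y,y']$ with $\partial_0y=y'=y\sigma_0$, where $y$ runs over a basis of $W\otimes U'$. Each has homology $\F_2[y^2]$, so $S_m/Z$ is $\partial_0$-acyclic. Filter it by total degree in $\sigma_1,\dots,\sigma_{m-1}$. The filtration is finite in each symmetric power, and $\partial$ induces $\partial_0$ on the associated graded. Hence $S_m/Z$ is $\partial$-acyclic.
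\end{proof}

\begin{prop}\label{upper}
For every $n\le j$, the class $v_n^q$ lifts to $A(j)$.
\end{prop}

\begin{proof}
Let $W$ be the representation of $G_j$ on row vectors, with basis $w_0,\dots,w_{j+1}$, and take $m=j+1$. The group acts on $S_m$, commuting with $\partial$. It fixes all $q$th powers, because $\zeta_i^q=0$ in $A(j)_*$ for $i\ge1$.

Give $W$ degree 0 and $\sigma_i$ degree $2^{-i}$, so that $\partial$ has degree 1. Let $T$ be the summand of $\Sym^q(W\otimes U)$ in integer degrees. By Lemma \ref{res}, $T$ is a resolution of the trivial representation with basis $w_0^q,\dots,w_{j+1}^q$. Its hypercohomology is therefore
\[
H^*(G_j;T)=\bigoplus_a H^*(A(j))\,w_a^q.
\]
The element $z=(w_0\sigma_0)^q$ of $T$ has degree $q$ and is invariant. It is a cocycle, since $\phi_i(\lambda)z$ is a polynomial in $\lambda^q$ and $2^i<q$. So it defines a class $\sum_a c_aw_a^q$ with $c_a\in H^q(A(j))$. We claim that $c_{n+1}$ restricts to $v_n^q$.

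By the Koszul resolution, $H^*(\cE_j;T)$ is the cohomology of $T[v_0,\dots,v_j]$ with differential $\partial+Q$, where $Q=\sum v_iQ_i$. The $Q_i$ act as derivations, and $Q_iw_0=w_{i+1}$. Define an $\F_2[v_0,\dots,v_j]$-algebra endomorphism $\theta$ of $S_m[v_0,\dots,v_j]$ by
\[
\theta(y)=y,\qquad \theta(y\sigma_0)=y\sigma_0+Qy\qquad (y\in W\otimes U').
\]
It preserves $T[v_0,\dots,v_j]$. For $i\ge1$ it commutes with $\phi_i(\lambda)$, and so with $\partial_i$. Also $\theta\partial_0=(\partial_0+Q)\theta$: both sides are derivations along $\theta$ that send $y$ to $y\sigma_0+Qy$ and $y\sigma_0$ to 0. Thus $\theta\partial=(\partial+Q)\theta$.

Since $z$ has positive degree, it is a $\partial$-boundary in $T$. Consequently
\[
\theta z=(w_0\sigma_0+Qw_0)^q=z+\sum_{i=0}^jv_i^qw_{i+1}^q
\]
is a $(\partial+Q)$-boundary. This proves the claim.
\end{proof}

Propositions \ref{lower} and \ref{upper} prove Theorem \ref{main} for $n\ge3$.

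\section{Proof of the Cases $n=1$ and $n=2$}\label{low}

\begin{prop}\label{lowerlow}
Let $n=1$ or $2$, with $n\le j$ and $N\ge1$. If $v_n^N$ lifts to $A(j)$, then $2^{j+1-n}$ and $2^{n+1}$ both divide $N$.
\end{prop}

\begin{proof}
The first condition is Singer's. Apply Lemma \ref{inv} to $\cE_j$ and $g=u(\epsilon)$, over $\F_2[\epsilon,v_0,\dots,v_j]/(\epsilon^{2^{j+1}})$. It gives $(v_n+\epsilon^{2^n}v_{n-1})^N=v_n^N$, so $2^{j+1-n}\mid N$.

For the second we may take $j=n$. If $n=2$, the restriction $f$ of a lift to $K$ contains $h_{3,0}^N$. Then $f(Y_3(x))$ has degree $N$, and Lemma \ref{curve} gives $8\mid N$. If $n=1$, recall that $H^*(A(1))$ has algebra generators in bidegrees $(1,1)$, $(1,2)$, $(3,7)$ and $(4,12)$ \cite[\S3.1]{Rav}. A monomial of bidegree $(N,3N)$ must be a power of the last, so $4\mid N$.
\end{proof}

The construction of lifts uses the following classical facts about $H^*(A)$:
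\begin{equation}\label{facts}
h_ih_{i+1}=0,\qquad h_{i+1}^3=h_i^2h_{i+2},\qquad h_0^4h_3=0,\qquad H^{9,56}(A)=0.
\end{equation}
See \cite{Tan}. The last says that the Adams $E_2$-term is zero in stem 47 and filtration 9; see also \cite[Figure 3]{BR}.

We also use squaring operations in a relative cohomology group. The homomorphism $\zeta_1\colon G\to\mathbb G_a$ induces the evident map from $P=H^*(\mathbb G_a)=\F_2[h_0,h_1,\dots]$ to $H^*(A)$. The functions on the simplicial mapping cylinder of $BG\to B\mathbb G_a$ give maps of cosimplicial commutative algebras
\[
C^*(\mathbb G_a)\longrightarrow\widetilde C\longrightarrow C^*(G),
\]
the first a quasi-isomorphism and the second a surjection. Let $I$ be the kernel of the second, and let $M=H^*(I)$. There is an exact sequence of $P$-modules
\[
P^s\longrightarrow H^s(A)\xrightarrow{\ \delta\ }M^{s+1}\xrightarrow{\ \pi\ }P^{s+1}\longrightarrow H^{s+1}(A).
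\]
As in the cohomology of any such pair, there are additive operations $Sq^i$, $i\ge0$, on $P$ and $M$ \cite{May}. They send bidegree $(s,t)$ to $(s+i,2t)$, vanish when $i>s$, and commute with $\pi$. They satisfy the Cartan formula for the $P$-module structure and the Adem relation $Sq^{2b-1}Sq^b=0$ for $b\ge1$. On $P$ the total operation sends $h_i$ to $h_{i+1}+h_i^2$.

\begin{lem}\label{cochains}
Let $N=2^e$ and $a_0=[\zeta_1|\cdots|\zeta_1]\in C^{N,N}(G)$. If $e\ge2$, there is a cochain $a_1\in C^{N,3N}(G)$ with
\[
da_1=a_0[\zeta_1^{2N}].
\]
If $e\ge3$, it can be chosen so that there is also $a_2\in C^{N,7N}(G)$ with
\[
da_2=a_0[\zeta_2^{2N}]+a_1[\zeta_1^{4N}].
\]
\end{lem}

\begin{proof}
By \eqref{facts}, we may choose homogeneous $r_2,r_2'\in M$ with $\pi r_2=h_0^4h_3$ and $\pi r_2'=h_3h_4$. Put $r_{e+1}=Sq^{2^e}r_e$ and $r'_{e+1}=Sq^0r'_e$. The total operation sends $h_0^N$ to $h_1^N+h_0^{2N}$, so induction gives
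\[
\pi r_e=h_0^Nh_{e+1},\qquad \pi r_e'=h_{e+1}h_{e+2}.
\]
Thus $\mu_e=h_{e+2}r_e+h_0^Nr_e'\in M^{N+2,7N}$ lies in the kernel of $\pi$. In particular $\mu_3$ comes from $H^{9,56}(A)$, so $\mu_3=0$. For $e\ge3$, the Cartan formula and the Adem relation give
\[
Sq^N\mu_e=\mu_{e+1}+h_{e+2}^2\,Sq^{N-1}Sq^{N/2}r_{e-1}=\mu_{e+1}.
\]
Hence $\mu_e=0$ for all $e\ge3$.

Now we pass to cochains. Let $\eta_i\in\widetilde C^1$ be the image of $[\zeta_1^{2^i}]\in C^1(\mathbb G_a)$. The classes $r_e$ and $r'_e$ have homogeneous representatives in $I$ of the form
\[
\eta_0^N\eta_{e+1}+d\alpha,\qquad \eta_{e+1}\eta_{e+2}+d\beta,\qquad\text{with }\alpha,\beta\in\widetilde C.
\]
The image $a_1$ of $\alpha$ in $C^*(G)$ satisfies the first equation of the lemma. The image of $\beta$ has the same coboundary as $[\zeta_2^{2N}]$. The two are equal, because $A_*$ has no nonzero primitive in degree $6N$. So $c=a_0[\zeta_2^{2N}]+a_1[\zeta_1^{4N}]$ is a cocycle, and $\delta$ takes its class to the class of $d(\eta_0^N\beta+\alpha\eta_{e+2})$, which is $\mu_e$.

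We must show that $c$ is a coboundary when $e\ge3$. For $e=3$ this follows from \eqref{facts}. For $e\ge4$, its class comes from $P$ because $\mu_e=0$. It suffices to show that every monomial in the $h_i$ of bidegree $(N+1,7N)$ vanishes in $H^*(A)$. For $i\ge1$ we have $h_i^4=0$ and $h_0^{2^i}h_i=0$ there, by \eqref{facts} and the formula for $\pi r_e$.

Write the monomial as $h_0^ay$, where $y$ is a product of $b=N+1-a$ factors from $h_1,\dots,h_{e+2}$. Its internal degree rules out $b=0$ and $b=1$. If $y\ne0$, then no index occurs four times and no two indices are adjacent, so $b\le3(e+3)/2\le N$. Thus $0<a<N$, and $a$ has the same 2-adic valuation as $7N-a$. If $h_i$ is the factor of $y$ with least index, then $2^i$ divides $7N-a$, and hence divides $a$. So $h_0^ah_i=0$.
\end{proof}

\begin{prop}\label{upperlow}
Let $n=1$ or $2$, and let $N=2^e$ with $e\ge n+1$. Then $v_n^N$ lifts to $A(e+n-1)$.
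\end{prop}

\begin{proof}
The cochain $a_n$ of Lemma \ref{cochains} is a cocycle on $G_{e+n-1}$, because the powers of the $\zeta_i$ displayed in $da_n$ vanish there. It remains to find its restriction to $\cE$.

The lemma says that $a=(a_0,\dots,a_n)$ satisfies $da=a[\rho-1]$, where
\[
\rho(g)=\bigl(g_{l+1,i+1}^N\bigr)_{0\le l,i\le n}.
\]
This is a representation of $G$ that is trivial on $\cE$. Let $f=(f_0,\dots,f_n)$ be the class of $a$ in $H^N(\cE)\subset\F_2[v_0,v_1,\dots]$. Let $Y$ be the admissible matrix with $v_0=1$ and all other entries zero. We have $f_0=v_0^N$, and internal degrees show that $f(Y)=(1,0,\dots,0)$. The matrix $g^{-1}Yg=Yg$ has entries $v_i=g_i^2$. So Lemma \ref{inv} gives
\[
f_n(1,g_1^2,g_2^2,\dots)=g_n^{2N}.
\]
We may take the $g_i$ to be independent variables. Since $f_n$ is homogeneous of degree $N$, it follows that $f_n=v_n^N$.
\end{proof}

Taking $e=n+1+k$ proves Conjecture \ref{conj} for $n=1,2$. Taking $e=e(n,j)$, so that $j\le e+n-1$, and using Proposition \ref{lowerlow} completes the proof of Theorem \ref{main}.

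\begin{thebibliography}{99}

\bibitem{Adams} J. F. Adams, \emph{A periodicity theorem in homological algebra}, Proc. Cambridge Philos. Soc. \textbf{62} (1966), 365--377.

\bibitem{BR} R. R. Bruner and J. Rognes, \emph{The cohomology of the mod 2 Steenrod algebra}, arXiv:2109.13117.

\bibitem{FLS} V. Franjou, J. Lannes and L. Schwartz, \emph{Autour de la cohomologie de Mac Lane des corps finis}, Invent. Math. \textbf{115} (1994), 513--538.

\bibitem{FS} E. M. Friedlander and A. Suslin, \emph{Cohomology of finite group schemes over a field}, Invent. Math. \textbf{127} (1997), 209--270.

\bibitem{Lin} W. H. Lin, \emph{Cohomology of sub-Hopf-algebras of the Steenrod algebra}, J. Pure Appl. Algebra \textbf{10} (1977/78), 101--113.

\bibitem{MS} M. Mahowald and P. Shick, \emph{Periodic phenomena in the classical Adams spectral sequence}, Trans. Amer. Math. Soc. \textbf{300} (1987), 191--206.

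\bibitem{May} J. P. May, \emph{A general algebraic approach to Steenrod operations}, The Steenrod Algebra and its Applications, Lecture Notes in Math., vol. 168, Springer, 1970, pp. 153--231.

\bibitem{Pal} J. H. Palmieri, \emph{Quillen stratification for the Steenrod algebra}, Ann. of Math. (2) \textbf{149} (1999), 421--449.

\bibitem{Rav} D. C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, Academic Press, 1986.

\bibitem{Shick} P. Shick, \emph{On a conjecture of Mahowald on the cohomology of finite sub-Hopf algebras of the Steenrod algebra}, Homology Homotopy Appl. \textbf{22} (2020), no. 2, 59--72. References are to the version arXiv:1905.02625.

\bibitem{Singer} W. M. Singer, \emph{Steenrod squares in spectral sequences}, Math. Surveys Monogr., vol. 129, Amer. Math. Soc., 2006.

\bibitem{Tan} M. C. Tangora, \emph{On the cohomology of the Steenrod algebra}, Math. Z. \textbf{116} (1970), 18--64.

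\bibitem{Tr} A. Troesch, \emph{Une r\'esolution injective des puissances sym\'etriques tordues}, Ann. Inst. Fourier \textbf{55} (2005), 1587--1634.

\bibitem{Wilk} C. Wilkerson, \emph{The cohomology algebras of finite dimensional Hopf algebras}, Trans. Amer. Math. Soc. \textbf{264} (1981), 137--150.

\end{thebibliography}

\end{document}
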